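\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\xp}[1]{\mathsf{xp}(#1)}
\newcommand{\mon}[1]{\mathsf{mp}(#1)}
\newcommand{\stp}[1]{\mathsf{sp}(#1)}

\begin{document}
\title{Counting Monotone Paths and Star-Shaped Polygons in Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We improve both known bounds on the largest number of monotone paths in a straight-edge triangulation of $n$ points in the plane. We show that this number is $\Omega(1.7045^n)$ and $O(1.73^n)$; the previous bounds were $\Omega(1.7003^n)$ and $O(1.7864^n)$. The new bounds also hold for star-shaped polygons. The upper bound rests on a recurrence in five variables, valid for edges of every length, and on an explicit pair of invariant polytopes. The exact base of the exponential remains undetermined.
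\end{abstract}

\section{Introduction}

The monotone paths of a plane straight-edge graph can be counted in quadratic time \cite{DMT18}, although there may be exponentially many of them. How many there can be is an open problem, studied by Dumitrescu, L\"offler, Schulz, and T\'oth \cite{DLST16} and by Dumitrescu, Mandal, and T\'oth \cite{DMT18}. We show that the best known construction is not optimal, and we remove about $70\%$ of the gap between the known bases. The precise definitions are as follows.

A \emph{triangulation} of a finite point set in the plane is a maximal crossing-free straight-edge graph on it. A directed path is \emph{monotone in direction} $d$ if each of its edges has a positive inner product with $d$. It is \emph{monotone} if this holds for some $d$, and \emph{$x$-monotone} if it holds for $d=(1,0)$. A simple polygon is \emph{star-shaped} if it has an interior point $o$, called a \emph{center}, such that every ray from $o$ meets its boundary exactly once. We write $\mon{n}$, $\xp{n}$, and $\stp{n}$ for the largest numbers of monotone paths, $x$-monotone paths, and star-shaped polygons, respectively, contained in a triangulation of $n$ points.

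The same question has been asked for other subgraphs. The largest number of simple cycles in a planar graph lies between $\Omega(2.4262^n)$ and $O(2.8928^n)$ \cite{BKKSS07}. For convex polygons in a triangulation, the lower bound $\Omega(1.5028^n)$ of van Kreveld, L\"offler, and Pach \cite{KLP12} is nearly matched by the upper bound $O(1.5029^n)$ of Dumitrescu and T\'oth \cite{DT17}.

For monotone paths and star-shaped polygons, Dumitrescu \emph{et al.}~\cite{DLST16} proved the bounds $\Omega(1.7003^n)$ and $O(1.8393^n)$. Their construction is a monotone Hamiltonian path with a balanced binary triangulation on each side. The upper bound for monotone paths was lowered to $O(1.7864^n)$ in \cite{DMT18}, by showing with a computer search that the maximal $x$-monotone paths meet $11$ consecutive vertices in at most $591$ ways. It is observed there that much larger groups are out of reach, and that a substantial improvement may need a different approach. We prove that
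\[
\mon{n},\ \xp{n},\ \stp{n}\quad\text{are all}\quad \Omega(1.7045^n)\quad\text{and}\quad O(1.73^n).
\]

Cutting the vertices into groups loses a constant factor at every cut. We avoid the cuts by sweeping the graph from left to right. On each side of the Hamiltonian path, we merge the vertices that may still emit a long edge into a single weight. This leaves five variables, which evolve according to finitely many linear maps. We then bound all products of these maps by exhibiting invariant polytopes. This last device is standard in the study of joint spectral radii (see Guglielmi and Protasov \cite{GP13}), and it has been applied to extremal counting in trees by Rote \cite{Rote19} and by Rosenfeld \cite{Ros20}.

Our two bounds do not meet, so the problem is not completely solved. We expect the true base to be close to $1.7045$, but we have no proof of this.

Section \ref{sec:pre} reduces all three quantities to a single growth constant $\lambda$. Section \ref{sec:lower} presents the construction that gives $\lambda>1.7045$, and Section \ref{sec:upper} proves that $\lambda<1.73$.

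\section{Preliminaries}\label{sec:pre}

This section replaces the geometric problems by a combinatorial one. The reductions are essentially those of \cite{DLST16,DMT18}.

\subsection{Two-page graphs}

A \emph{two-page graph of length} $N$ is a directed graph on the vertices $0,1,\ldots,N$. It contains the \emph{spine} edges $(i,i+1)$, for $0\le i<N$, and a set of \emph{arcs} $(i,j)$ with $j\ge i+2$. Each arc is assigned to exactly one of two \emph{sides}, and no two arcs on the same side cross. Here $(i,j)$ and $(k,l)$ \emph{cross} if $i<k<j<l$. An arc $(i,j)$ is \emph{short} if $j=i+2$, and \emph{long} otherwise.

We denote by $p_v$ the number of directed paths from $0$ to $v$. Thus $p_0=1$, and $p_v$ is the sum of $p_i$ over the edges $(i,v)$. Let $f(N)$ be the largest value of $p_N$ over all two-page graphs of length $N$.

\begin{lemma}\label{le:limit}
The limit $\lambda=\lim_{N\to\infty}f(N)^{1/N}$ exists, and $\lambda^{N-1}\le f(N)\le\lambda^N$ for all $N\ge1$.
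\end{lemma}
\begin{proof}
A path is determined by its vertex set, so $f(N)\le 2^N$. Concatenating two graphs gives $f(a+b)\ge f(a)f(b)$. By Fekete's lemma, the limit exists and equals $\sup_N f(N)^{1/N}$.

For the other inequality we use the product rule of \cite{DMT18}. Consider a two-page graph of length $a+b+1$. Identify all the vertices larger than $a$, discard loops, and discard every arc that repeats a spine edge or another arc. The result is a two-page graph of length $a+1$. Identifying the vertices $0,\ldots,a$ instead gives one of length $b+1$. A path from $0$ to $a+b+1$ is determined by its images in these two graphs. Hence $g(m)=f(m+1)$ satisfies $g(a+b)\le g(a)g(b)$, and Fekete's lemma gives $g(m)\ge\lambda^m$.
\end{proof}

Note that $\lambda>1$, since $f(2)=2$.

\subsection{Monotone paths and star-shaped polygons}

A \emph{plane monotone graph} is a simple graph drawn without crossings so that every edge is an $x$-monotone curve. We use two published results about such graphs.

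\begin{lemma}[Dumitrescu \emph{et al.}~{\cite[Section 3.1, Lemma 3]{DLST16}}]\label{le:ham}
For $n\ge3$, among the plane monotone graphs on $n$ vertices with the largest number of $x$-monotone paths, there is one whose vertices have distinct $x$-coordinates and in which every two vertices that are consecutive in the $x$-order are adjacent.
\end{lemma}

\begin{lemma}[Pach and T\'oth \cite{PT04}]\label{le:straight}
Every plane monotone graph has a crossing-free straight-edge drawing in which each vertex keeps its $x$-coordinate.
\end{lemma}

\begin{lemma}\label{le:geom}
Each of $\xp{n}$, $\mon{n}$, and $\stp{n}$ is $\Omega(\lambda^n)$. Moreover,
\[
\xp{n}=O(\lambda^n),\qquad \mon{n}=O(n\lambda^n),\qquad \stp{n}=O(n^3\lambda^n).
\]
\end{lemma}
\begin{proof}
We begin with the upper bounds. The graph of Lemma \ref{le:ham} has an $x$-monotone Hamiltonian path, and every other edge lies above or below this path. It is therefore a two-page graph. So is the subgraph induced by any interval of its vertices. By Lemma \ref{le:limit}, a plane monotone graph on $n$ vertices thus has at most
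\begin{equation}\label{eq:xmon}
\sum_{k=0}^{n-1}(n-k)\lambda^k=O(\lambda^n)
\end{equation}
$x$-monotone paths. This bounds $\xp{n}$.

The normals of the edges of a triangulation divide the circle of directions into $O(n)$ open intervals. Every monotone path is monotone throughout one of them. Applying \eqref{eq:xmon} to one direction from each interval bounds $\mon{n}$.

The lines that support the edges divide the plane into $O(n^2)$ open cells. For every star-shaped polygon, some cell consists entirely of centers. Fix a point $o$ in each cell, not collinear with any two vertices, and fix a vertex $v$. Delete the edges that cross the ray from $o$ through $v$, and cut the plane along this ray, splitting $v$ in two. In polar coordinates around $o$ we get a plane monotone graph on $n+1$ vertices. Distinct polygons through $v$ with center $o$ become distinct $x$-monotone paths. Summing \eqref{eq:xmon} over $o$ and $v$ bounds $\stp{n}$.

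For the lower bounds, take a two-page graph of length $N$ with $p_N=f(N)$. Draw its spine on the $x$-axis and its arcs as semicircles. Straighten the drawing by Lemma \ref{le:straight}, and perturb it into general position. Completing it to a triangulation shows that $\mon{N+1}\ge\xp{N+1}\ge f(N)$.

Next, take a point $o$ so far below the straightened drawing that every edge runs clockwise around $o$. The drawing lies in the wedge with apex $o$ spanned by the vertices $0$ and $N$. Add a vertex in the interior of the opposite wedge and join it to $0$ and $N$. Every path from $0$ to $N$ now closes up to a polygon with center $o$, so $\stp{N+2}\ge f(N)$. Finally, $f(N)\ge\lambda^{N-1}$ by Lemma \ref{le:limit}.
\end{proof}

\section{A lower bound}\label{sec:lower}

The construction of \cite{DLST16} contains every short arc, which leaves no room for arcs of the form $(i,i+3)$. We obtain more paths by giving up every seventh short arc.

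\begin{theorem}\label{th:lower}
$\lambda>1.7045$.
\end{theorem}
\begin{proof}
Consider the following arcs on the vertices $0,\ldots,14$:
\begin{align*}
\text{upper side:}\quad&(0,2),\ (2,4),\ (0,4),\ (4,6),\ (4,7),\ (8,10),\ (7,10),\ (4,10),\\
&(10,12),\ (12,14),\ (10,14);\\
\text{lower side:}\quad&(1,3),\ (0,3),\ (3,5),\ (5,7),\ (3,7),\ (0,7),\\
&(7,9),\ (9,11),\ (7,11),\ (11,13),\ (11,14),\ (7,14),\ (0,14).
\end{align*}
Form a graph of length $14k$ from the translates of these arcs by $14j$, for $0\le j<k$. Add the upper arcs $(14j-4,14j+4)$, for $0<j<k$. All the arcs are distinct, and no two on the same side cross.

Fix $j$, and put $a=p_{14j}$ and $b=p_{14j-4}$, with $b=0$ when $j=0$. Summing over incoming edges gives
\[
\begin{array}{c|ccccccc}
i&1&2&3&4&5&6&7\\ \hline
p_{14j+i}&a&2a&4a&7a+b&11a+b&18a+2b&41a+4b
\end{array}
\]
and then
{\small
\[
\begin{array}{c|ccccccc}
i&8&9&10&11&12&13&14\\ \hline
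p_{14j+i}&41a+4b&82a+8b&171a+17b&294a+29b&465a+46b&759a+75b&1731a+171b
\end{array}
\]}%
Passing from $j$ to $j+1$ therefore multiplies the vector $(a,b)^T$ by
\[
\begin{pmatrix}1731&171\\171&17\end{pmatrix}.
\]
This positive matrix has characteristic polynomial $\xi^2-1748\xi+186$, whose larger root $\rho$ exceeds $1747.89$. Hence $f(14k)=\Omega(\rho^k)$, and $\lambda^{14}\ge\rho$. The theorem follows since $1.7045^{14}<1747.27$.
\end{proof}

\section{An upper bound}\label{sec:upper}

The proof of the upper bound has three parts. In Subsection \ref{ssec:rec} we attach to each vertex a vector of at most five numbers, and bound its change from one vertex to the next. In Subsection \ref{ssec:poly} we present two polytopes that control these changes. Subsection \ref{ssec:end} combines the two.

\subsection{A recurrence in five variables}\label{ssec:rec}

Fix a two-page graph of length $N$. For a vertex $v\ge1$ and a side $\sigma$, define the \emph{code}
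\[
c_\sigma(v)=\begin{cases}
0,&\text{if no arc on side $\sigma$ ends at $v$,}\\
1,&\text{if exactly one arc on side $\sigma$ ends at $v$, and it is short,}\\
2,&\text{if some long arc on side $\sigma$ ends at $v$.}
\end{cases}
\]
The \emph{pool} of side $\sigma$ at $v$ is the set
\[
\Pi_\sigma(v)=\{\,i:\ 0\le i\le v-2,\ \ c_\sigma(i+1)=0,\ \ c_\sigma(i+2)\ne2\,\}.
\]

\begin{lemma}\label{le:pool}
Let $1\le v<N$, and let $\sigma$ be a side.
\begin{itemize}
\item[(i)] If $(v-1,v+1)$ is an arc on side $\sigma$, then $c_\sigma(v)=0$.
\item[(ii)] If $(i,v+1)$ is a long arc on side $\sigma$, then $i\in\Pi_\sigma(v)$.
\item[(iii)] If $c_\sigma(v)=0$ and $c_\sigma(v+1)\ne2$, then $\Pi_\sigma(v+1)=\Pi_\sigma(v)\cup\{v-1\}$. Otherwise $\Pi_\sigma(v+1)=\Pi_\sigma(v)$.
\end{itemize}
\end{lemma}
\begin{proof}
Every arc that ends at $v$ crosses $(v-1,v+1)$, which proves (i). In (ii) we have $i\le v-2$. An arc that ends at $i+1$, or a long arc that ends at $i+2$, starts before $i$ and so crosses $(i,v+1)$. Thus neither can lie on side $\sigma$. Part (iii) follows from the definition.
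\end{proof}

\paragraph{States.} We call $v$ \emph{idle} if both of its codes are $0$, and \emph{busy} otherwise. An ordering of the two sides as \emph{first} and \emph{second} is \emph{admissible at} $v$ if $v$ is idle or its code on the second side is nonzero. The \emph{weight} of a set of vertices is the sum of $p_i$ over its elements.

Fix an admissible ordering at $v$. Put $x=p_v$, let $t$ and $w$ be the weights of the first and second pools at $v$, and let $z$ be the weight of their union. If $v$ is idle, its \emph{state} is $(x,t,w,z)$. If $v$ is busy, its state is $(x,u,t,w,z)$, where $u=p_{v-1}$ if the code of $v$ on the first side is $0$, and $u=0$ otherwise.

We define six linear maps $\alpha_{ab}$ on vectors $(x,u,t,w,z)$, and six linear maps $\beta_{ab}$ on vectors $(x,t,w,z)$, by listing their values:
\[
\begin{array}{ll@{\qquad}ll}
\alpha_{10}:&(x+u,\ x,\ w,\ t+u,\ z+u)&\beta_{10}:&(2x,\ x,\ w+x,\ t+x,\ z+x)\\[2pt]
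\alpha_{20}:&(x+u+t,\ x,\ w,\ t,\ z)&\beta_{01}:&(2x,\ x,\ t+x,\ w+x,\ z+x)\\[2pt]
\alpha_{02}:&(x+w,\ x,\ t+u,\ w,\ z+u)&\beta_{20}:&(2x+t,\ x,\ w+x,\ t,\ z+x)\\[2pt]
\alpha_{12}:&(x+u+w,\ 0,\ t+u,\ w,\ z+u)&\beta_{02}:&(2x+w,\ x,\ t+x,\ w,\ z+x)\\[2pt]
\alpha_{22}:&(x+u+z,\ 0,\ w,\ t,\ z)&\beta_{22}:&(2x+z,\ 0,\ t,\ w,\ z)\\[2pt]
\alpha_{00}:&(x,\ t+u,\ w,\ z+u)&\beta_{00}:&(x,\ t+x,\ w+x,\ z+x).
\end{array}
\]
The maps $\alpha_{00}$ and $\beta_{00}$ take values in $\mathbb R^4$, and the others in $\mathbb R^5$. Inequalities between vectors are meant coordinatewise.

\begin{lemma}\label{le:rec}
Let $s$ be the state of a vertex $1\le v<N$ under an admissible ordering. Then, under some ordering that is admissible at $v+1$, the state of $v+1$ is at most $\varphi(s)$, for one of the twelve maps $\varphi$.
\end{lemma}
\begin{proof}
Let $a$ and $b$ be the codes of $v+1$ on the first and second sides of the given ordering. The spine edge contributes $x$ to $p_{v+1}$. By Lemma \ref{le:pool}(ii), the long arcs contribute at most $t$ if only $a$ equals $2$, and at most $w$ if only $b$ equals $2$. If $a=b=2$ they contribute at most $z$, because no arc lies on both sides. It remains to account for the short arc $(v-1,v+1)$ and for the growth of the pools.

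\emph{Suppose that $v$ is busy.} Its code on the second side is nonzero. By Lemma \ref{le:pool}(i) and (iii), the short arc does not lie on that side, so $b\ne1$, and the second pool does not change. The short arc contributes at most $u$, and contributes nothing if $a=0$. The weight of the first pool grows by $u$ if $a\ne2$, and is unchanged if $a=2$. (These statements include the case where both codes of $v$ are nonzero: then the short arc is absent, neither pool changes, and $u=0$.) The weight of the union grows by no more than that of the first pool.

Exchange the two sides if $(a,b)$ is $(1,0)$, $(2,0)$, or $(2,2)$, and keep their order in the other three cases. The resulting ordering is admissible at $v+1$. The new value of $u$ is $x$ if exactly one of $a,b$ is zero, and is $0$ if neither is zero. Hence the new state is at most $\alpha_{ab}(s)$.

\emph{Suppose that $v$ is idle.} Then $p_{v-1}=p_v=x$. The short arc lies on at most one side, so $(a,b)\ne(1,1)$. It contributes at most $x$, and contributes nothing if $a=b=0$. The weight of each pool grows by $x$, unless the code of $v+1$ on that side is $2$. The weight of the union grows by $x$, unless $a=b=2$.

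Exchange the two sides if $a>b$, and keep their order otherwise. This ordering is admissible at $v+1$. For each of the six pairs $(a,b)$ for which $\beta_{ab}$ is defined, the new state is at most $\beta_{ab}(s)$. For the remaining pairs $(2,1)$ and $(1,2)$, the new value of $u$ is $0$, and the new state is at most $\beta_{20}(s)$ and $\beta_{02}(s)$, respectively.
\end{proof}

\subsection{Invariant polytopes}\label{ssec:poly}

Table \ref{tab:cert} lists $21$ vectors in $\mathbb R^5$ and three vectors in $\mathbb R^4$. For $k\in\{4,5\}$, let $\mathcal P_k$ be the set of nonnegative vectors in $\mathbb R^k$ that are at most some convex combination of the listed vectors in $\mathbb R^k$. Put $\mathcal P=\mathcal P_4\cup\mathcal P_5$.

\begin{table}[t]
\centering
{\scriptsize\sffamily
\setlength{\tabcolsep}{3.5pt}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|rrrrr|llllll}
 &$x$&$u$&$t$&$w$&$z$&$\alpha_{10}$&$\alpha_{20}$&$\alpha_{02}$&$\alpha_{12}$&$\alpha_{22}$&$\alpha_{00}$\\ \hline
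A&1160&580&710&710&910&80J&E&T&88W&90V&80Y\\
B&1284&580&705&125&780&86L&F&88R&80W&90V&88.2Y\\
C&1338&487&633&365&1016&90L&G&94R&80W&V&92Y\\
D&1120&487&851&146&1016&80J&70F+30M&80R&80W&90V&80Y\\
E&1417&671&411&411&560&95L&11E+89H&R&W&V&Y\\
F&1486&743&73&408&480&L&27H+73L&30Q+70R&W&V&20X+80Y\\
G&1423&774&211&376&588&L&H&R&W&V&Y\\
H&1450&839&218&238&350&J&H&R&W&V&Y\\
J&1324&839&138&612&690&N&56E+42Q&20L+80S&W&V&92Y\\
L&1290&868&245&604&790&N&55E+37H+8R&S&99W&V&92Y\\
M&1291&752&213&705&869&75N+25S&50E+20H+30R&30N+70S&10V+88W&60V+40W&10X+77Y\\
N&1251&770&354&644&975&94N&74E+25Q&S&96W&V&86Y\\
P&1218&1002&216&216&420&M&H&88R&88W&V&86Y\\
Q&1300&933&223&368&570&M&H&94R&96W&V&92Y\\
R&1057&845&630&240&825&U&85F+15W&75R&77W&V&75Y\\
S&1115&746&650&375&1009&43M+42N&84G+16W&55R+26S&81W&99V&80Y\\
T&1081&671&746&411&862&85M&27E+60F+10V&50R+32T&80W&90V&80Y\\
U&1100&611&140&853&966&86N&86N&91N&30V+60W&90V&80Y\\
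V&1733&0&373&373&590&P&P&P&V&V&X\\
W&1613&0&635&385&985&Q&Q&62P+38R&V&V&60X+40Y\\
K&0&0&1600&1600&1600&K&54V&54V&54V&54V&Z\\ \hline\hline
 &$x$& &$t$&$w$&$z$&$\beta_{10}$&$\beta_{01}$&$\beta_{20}$&$\beta_{02}$&$\beta_{22}$&$\beta_{00}$\\ \hline
X&1002& &216&216&345&A&A&B&B&V&60X\\
Y&842& &630&252&915&84A&84A&C&D&V&60Y\\
Z&0& &1600&1600&1600&K&K&54V&54V&54V&Z
\end{tabular}}
\caption{\small The vectors that define $\mathcal P$, with a convex combination for each of their images. Coefficients are percentages, and a letter alone has coefficient $100$. Whatever is missing from $100$ is assigned to $\mathsf K$, or to $\mathsf Z$ in the last column.}
\label{tab:cert}
\end{table}

\begin{lemma}\label{le:inv}
There is a constant $0<\mu<1.73$ such that $\varphi(s)\in\mu\mathcal P$ for every $s\in\mathcal P$ and for each of the six maps $\varphi$ defined on $s$.
\end{lemma}
\begin{proof}
For a listed vector $r$ and a map $\varphi$, let $q$ be the convex combination in row $r$ and column $\varphi$ of Table \ref{tab:cert}. Direct substitution shows, for each of the $144$ entries, that
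\begin{equation}\label{eq:cert}
\varphi(r)\le 1.73\,q,
\end{equation}
with strict inequality in every coordinate in which $\varphi(r)$ is nonzero.

We spell out two entries to show how the table is read. For row $\mathsf A$ and column $\alpha_{10}$,
\begin{align*}
\alpha_{10}(\mathsf A)&=(1740,\ 1160,\ 710,\ 1290,\ 1490),\\
q=0.8\,\mathsf J+0.2\,\mathsf K&=(1059.2,\ 671.2,\ 430.4,\ 809.6,\ 872),\\
1.73\,q&\ge(1832,\ 1161,\ 744,\ 1400,\ 1508).
\end{align*}
For row $\mathsf N$ and column $\alpha_{20}$,
\begin{align*}
\alpha_{20}(\mathsf N)&=(2375,\ 1251,\ 644,\ 354,\ 975),\\
q=0.74\,\mathsf E+0.25\,\mathsf Q+0.01\,\mathsf K&=(1373.58,\ 729.79,\ 375.89,\ 412.14,\ 572.9),\\
1.73\,q&\ge(2376,\ 1262,\ 650,\ 713,\ 991).
\end{align*}

There are finitely many inequalities, so \eqref{eq:cert} remains true for all entries when $1.73$ is replaced by a slightly smaller constant $\mu$. Now let $0\le s\le\sum_i\theta_ir_i$, where the right-hand side is a convex combination of listed vectors. Let $q_i$ be the entry for $r_i$ and $\varphi$. Since $\varphi$ is linear with nonnegative coefficients,
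\[
0\le\varphi(s)\le\sum_i\theta_i\varphi(r_i)\le\mu\sum_i\theta_iq_i.
\]
The last sum is again a convex combination of listed vectors.
\end{proof}

\subsection{Combining the two parts}\label{ssec:end}

\begin{theorem}\label{th:upper}
$\lambda<1.73$.
\end{theorem}
\begin{proof}
Consider a two-page graph of length $N$. We claim that every vertex $v\ge1$ has an admissible ordering under which its state lies in $\frac{1}{1002}\,\mu^{v-1}\mathcal P$.

Vertex $1$ is idle and its pools are empty, so its state is $(1,0,0,0)\le\mathsf X/1002$. The step from $v$ to $v+1$ follows from Lemmas \ref{le:rec} and \ref{le:inv}, because a nonnegative vector that is at most a member of $\mathcal P$ also belongs to $\mathcal P$.

The first coordinate of a vector in $\mathcal P$ is at most $1733$. Hence $f(N)\le\frac{1733}{1002}\,\mu^{N-1}$, and $\lambda\le\mu<1.73$.
\end{proof}

\paragraph{Remark.} Better polytopes alone cannot close the remaining gap. Applying $\beta_{01}$, $\alpha_{20}$, $\alpha_{20}$, $\alpha_{10}$, $\alpha_{12}$, $\alpha_{00}$, in this order, sends the coordinates $(x,t,w)$ to
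\[
(23x+5t+2w,\ \ 8x+t+2w,\ \ 5x+2t).
\]
This multiplies each coordinate of $(1,\,0.34,\,0.22)$ by more than $25.1>1.71^6$. A bound below $1.71$ would therefore need a recurrence that records more about the pools than their weights.
\medskip

The inequality in Theorem \ref{th:upper} is strict, so it absorbs the polynomial factors in Lemma \ref{le:geom}. Together with Theorem \ref{th:lower}, this gives our result.

\begin{corollary}
Each of $\mon{n}$, $\xp{n}$, and $\stp{n}$ is $\Omega(1.7045^n)$ and $O(1.73^n)$.
\end{corollary}

\end{document}
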